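\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CR}{{\operatorname{CR}}}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Up}{\Upsilon}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[$Q$-curvature and the Szeg\H o kernel]
{An elementary proof of the Fefferman--Hirachi theorem on
$Q$-curvature and the Szeg\H o kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

This note gives an elementary proof of the main result of Fefferman and
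Hirachi \cite{FH}, which constructs the $Q$-curvature from the ambient
metric and identifies it in the singularity of the Szeg\H o kernel.
On a conformal manifold of even dimension $n$, their formula is
\begin{equation}\label{intro-Q}
 Q_g=-\big(\wt\Delta^{n/2}\log t\big)\circ g,
\end{equation}
where $\wt\Delta$ is the ambient Laplacian and $t$ is the scale of the
metric $g$. On the boundary of a strictly pseudoconvex domain in $\C^2$
with a contact form $\theta$, this formula produces a function
$Q^\CR_\theta$, and
\begin{equation}\label{intro-S}
 32\pi^2\psi_\theta=Q^\CR_\theta
 =\frac43\big(\Delta_bR-2\Im\nabla^1\nabla^1A_{11}\big).
\end{equation}
Here $\psi_\theta$ is the boundary value of the logarithmic coefficient
of the Szeg\H o kernel, and $R$, $A_{11}$ are the Tanaka--Webster
curvature and torsion.

Branson \cite{Br} introduced $Q$ by continuation in the dimension,
starting from the operators of \cite{GJMS}. Descriptions in a fixed
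dimension were found by Graham--Zworski \cite{GZ}, Fefferman--Graham
\cite{FG2} and Gover--Peterson \cite{GP}. The description
\eqref{intro-Q} has a very short proof, but \eqref{intro-S} lies deeper.
The equality of its outer terms is due to Hirachi \cite{H}. The proof of
\eqref{intro-S} in \cite{FH}, which is the only one we know, has three
inputs:

\smallskip

(i) the fact, drawn from the asymptotic analysis of \cite{F2} and
\cite{BS}, that $\psi_\theta$ is a universal polynomial in the curvature,
the torsion and their covariant derivatives;

(ii) the classification in \cite{H} of those polynomials that are
covariant under pluriharmonic changes of $\theta$;

(iii) computations on examples, which fix the constants.

\smallskip

Our proof uses none of these. If $h\in L^2$ is any function that
reproduces the values at a point $p$ of the functions in the Hardy space
$H^2$, then the Szeg\H o kernel satisfies
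$$
 K(p,p)=\|h\|^2-\dist(h,H^2)^2.
$$
We normalize the domain and $\theta$ at a boundary point and take for $h$
the Cauchy--Fantappi\`e kernel of the osculating quadric. The distance
stays bounded as $p$ tends to that point. The logarithmic term of $K$ is
therefore that of $\|h\|^2$, which reduces to the integral of a rational
function of one variable. Each of the three members of \eqref{intro-S}
comes out as $64c$, where $c$ is one Taylor coefficient of $\theta$.
The analytic tools are the Cauchy--Fantappi\`e formula and the $L^2$
solvability of $\overline\pa$. The general expansion of $K$ serves only
to define $\psi_\theta$.

Several ingredients have a history. The Szeg\H o kernel was compared with
Cauchy--Fantappi\`e kernels by Kerzman and Stein \cite{KS}, and for plane
curves Barrett and Edholm \cite{BE} compare its diagonal with the norm of
the Cauchy kernel. The correction of a cut-off peak function by a
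$\overline\pa$-equation goes back to H\"ormander \cite{Ho}. Our
coordinates are a low-order case of the normal form of Chern and Moser
\cite{CM}, which is applied to kernel functions in \cite{F2} and
\cite{HKN}. What we add is the observation that in $\C^2$, after the
normalization, the norm of this one kernel already contains the
logarithmic term.

In \S2 we prove the conformal statements, Theorems 2.2 and 2.4 of
\cite{FH}, and the agreement with Branson's definition. There we only
streamline known arguments and claim no essential simplification.
The new argument is in \S3, where we prove \eqref{intro-S}, which is
Proposition 3.2 of \cite{FH}, for all smooth domains and contact forms.

\section{$Q$-curvature on conformal manifolds}

\subsection{The ambient Laplacian}
We begin with the notation and the facts that we need from \cite{FG1} and
\cite{GJMS}. Let $(M,[g])$ be a conformal manifold of dimension $n\ge3$
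and of any signature. Let $\G$ be the ray bundle of the metrics in $[g]$,
with dilations $\delta_sg=s^2g$, and regard it as the hypersurface
$\G\times\{0\}$ of $\wt\G=\G\times(-1,1)$. The functions homogeneous of
degree $w$ on $\G$ and on $\wt\G$ form the spaces $\E(w)$ and $\wt\E(w)$.
A {\em scale} for $g\in[g]$ is a positive $t\in\wt\E(1)$ with
$t\circ g=1$. It is determined by $g$ on $\G$, but not off $\G$.

An {\em ambient extension} of an invariant operator $P:\E(0)\to\E(w)$ is
a linear differential operator $\wt P$ on $\wt\G$ which is homogeneous,
$\delta_s^*\wt P=s^w\wt P\delta_s^*$, and satisfies
$(\wt Pf)|_\G=P(f|_\G)$ for all $f\in\wt\E(0)$. We write
$P_gf=(Pf)\circ g$.

Fix an ambient metric $\wt g$ and let
$\wt\Delta=-\wt\nabla_I\wt\nabla^I$. For $k\le n/2$, the power
$\wt\Delta^k$ induces an operator $P_k:\E(k-n/2)\to\E(-k-n/2)$. Each
$g\in[g]$ determines coordinates $(t,x,\rho)$ near $\G$ in which
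$$
 \wt g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_0=g.
$$
We call this $t$ the normal scale. The squared length of the dilation
field $t\pa_t$ is $\wt\rho=2t^2\rho$. Put
$\nu=\pa_\rho\log|\det g_\rho|^{1/2}$. The coordinate formula for the
Laplacian gives $\wt\Delta\log t=-t^{-2}\nu$ and, for $f=f(x,\rho)$,
\begin{equation}\label{Lap}
 \wt\Delta(t^\gamma f)=t^{\gamma-2}
 \big(2\rho\,\pa_\rho^2-(2\gamma+n-2-2\rho\nu)\pa_\rho
 +\Delta_{g_\rho}-\gamma\nu\big)f.
\end{equation}

\subsection{$Q$-curvature from the logarithm of a scale}
The case $P1=0$ of the law \eqref{law} below is the transformation law of
\cite[Theorem 2.2]{FH}.

\begin{theorem}\label{thm-a}
Let $\wt P$ be an ambient extension of $P:\E(0)\to\E(w)$. Then
$Q_g=-(\wt P\log t)\circ g$ is the same for all scales $t$ for $g$.
If $\wh g=e^{2\Up}g$, then
\begin{equation}\label{law}
 e^{-w\Up}Q_{\wh g}=Q_g+P_g\Up-\Up P_g1.
\end{equation}
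\end{theorem}

{\em Proof.}
Take any scales $t$ for $g$ and $\wh t$ for $\wh g$. Then
$\log t-\log\wh t$ belongs to $\wt\E(0)$ and extends $\Up$.
At a point $x$, homogeneity with the constant $s=e^{\Up(x)}$ gives
$$
 -s^{-w}\big(\wt P\log\wh t\,\big)\circ\wh g
 =-\big(\wt P(\log\wh t+\log s)\big)\circ g
 =-\big(\wt P\log t\big)\circ g+P_g\Up-\Up P_g1.
$$
For $\Up=0$ this is the first assertion, and in general it is
\eqref{law}.
\qed

\medskip

For $n=2k$ and $\wt P=\wt\Delta^k$, this $Q_g$ is Branson's
$Q$-curvature. We verify this as in \cite[\S2]{FG3}. In dimension $m>2k$,
set $\gamma=k-m/2$ and define $Q_{k,m}$ by
$(\wt\Delta^kt^\gamma)\circ g=-\gamma\,Q_{k,m}$. Branson's curvature is
the value at $m=2k$ of the universal expression for $Q_{k,m}$.
For the normal scale, \eqref{Lap} gives
$\wt\Delta t^\gamma=\gamma\,t^\gamma\wt\Delta\log t$, so that
$$
 Q_{k,m}=-\big(\wt\Delta^{k-1}(t^\gamma\wt\Delta\log t)\big)\circ g.
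$$
By \eqref{Lap}, the right side is a polynomial in $m$, the Taylor
coefficients of $g_\rho$ of order less than $k$, the trace of the one of
order $k$, and their covariant derivatives. These tensors depend
rationally on $m$ and are regular at $m=2k$ \cite[Chapter 3]{FG1}.
Setting $m=2k$, that is, $\gamma=0$, we obtain \eqref{intro-Q}.

\subsection{$Q$-curvature as an obstruction}
The next statement is \cite[Theorem 2.4]{FH}, the ambient form of
\cite[Theorem 3.1]{FG2}.

\begin{theorem}\label{thm-b}
Let $n=2k$, let $t$ be a scale for $g$, and put $\rho=\wt\rho/(2t^2)$.
The equation $\wt\Delta F=0$ has a formal solution
$$
 F=\log t+\varphi+\eta\,\wt\rho^{\,k}\log\rho,\qquad
 \varphi\in\wt\E(0),\quad\varphi|_\G=0,\quad\eta\in\wt\E(-n).
$$
Both $\varphi$ modulo $O(\rho^k)$ and $\eta$ modulo $O(\rho^\infty)$ are
unique, and the $Q$-curvature of $P_k$ equals
$4^k\,k!\,(k-1)!\;\eta\circ g$.
\end{theorem}

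{\em Proof.}
Replacing $t$ by $e^ft$, with $f|_\G=0$, only replaces $\varphi$ by
$\varphi-f+2f\eta\wt\rho^{\,k}$. So we may use the normal scale.
For $a\in C^\infty(M)$, \eqref{Lap} gives
\begin{equation}\label{indicial}
 \wt\Delta(t^\gamma\rho^ja)
 =2j(j-\gamma-k)\,t^{\gamma-2}\rho^{j-1}a+O(\rho^j).
\end{equation}
Write $\varphi=\sum_{j\ge1}a_j\rho^j$ and
$\eta\wt\rho^{\,k}=\sum_{j\ge k}b_j\rho^j$. The coefficients of
$\rho^{j-1}\log\rho$ and $\rho^{j-1}$ in $t^2\wt\Delta F$ are
$$
 2j(j-k)b_j+\cdots\quad\text{and}\quad
 2j(j-k)a_j+2(2j-k)b_j+\cdots.
$$
The dots involve only unknowns of index less than $j$, and in the first
expression they are linear in the $b_i$ alone. Thus the second expression
determines $a_1,\dots,a_{k-1},b_k$. The first then determines $b_j$ for
$j>k$, and, once $a_k$ is chosen, the second determines $a_j$ for $j>k$.
This proves existence and uniqueness. Moreover,
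$$
 \wt\Delta\log(e^\varphi t)=-2k\,b_k\,t^{-2}\rho^{k-1}+O(\rho^k).
$$
Apply $\wt\Delta^{k-1}$, using \eqref{indicial} with
$(\gamma,j)=(-2i,k-i)$ for $1\le i<k$. Since $e^\varphi t$ is a scale for
$g$, Theorem \ref{thm-a} gives $Q_g=2^kk!\,(k-1)!\,b_k$. Finally,
$b_k=2^k\eta\circ g$.
\qed

\section{$Q$-curvature on CR manifolds}

\subsection{CR $Q$-curvature and the Szeg\H o kernel}
Let $\Omega\subset\C^N$, $N\ge2$, be a bounded strictly pseudoconvex
domain with smooth boundary $M$. We recall the ambient metric of
\cite{F1}. For a defining function $u$ that is positive in $\Omega$, set
$$
 J[u]=(-1)^N\det\begin{pmatrix}u&u_j\\ u_{\bar k}&u_{j\bar k}\end{pmatrix},
 \qquad \theta[u]=i\,\pa u|_{TM}.
$$
The sign of $\theta[u]$ is chosen to make the Levi form positive.
Fefferman's defining function, which satisfies $J[u]=1+O(u^{N+1})$, is
obtained from an arbitrary one by finitely many substitutions of the forms
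\begin{equation}\label{recursion}
 u\mapsto J[u]^{-1/(N+1)}u,\qquad
 u\mapsto\big(1+\text{const}\cdot(1-J[u])\big)u.
\end{equation}
From now on $u$ denotes this function. The K\"ahler metric
$$
 \wt g[u]=-\sum_{j,k=0}^N\pa_j\pa_{\bar k}\big(|z_0|^2u\big)\,dz_j\,d\bar z_k
$$
near $\G=\C^*\times M$ is an ambient metric for a conformal structure on
$S^1\times M$. A contact form $\theta=e^{2\Up}\theta[u]$ selects the
metric with scale $t=e^{-\Up}|z_0|$, where $\Up$ is extended arbitrarily
off $M$. This metric is intrinsic to $(M,\theta)$ \cite{L1}, and its
$Q$-curvature, viewed on $M$, is by definition $Q^\CR_\theta$.
A K\"ahler Laplacian annihilates the pluriharmonic function $\log|z_0|$.
Hence, as in \cite[\S3.2]{FH},
\begin{equation}\label{QP}
 Q^\CR_\theta=e^{-2N\Up}P_u\Up,\qquad
 P_u\Up:=\big(\wt\Delta^N\Up\big)\big|_{\{1\}\times M}.
\end{equation}
For the same reason $P_u\Re G=0$ when $G$ is holomorphic near $M$.

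Let $H^2$ be the space of CR functions in
$L^2(M,\theta\wedge(d\theta)^{N-1})$. As is classical, it is the closure
of the space of functions holomorphic near $\overline\Omega$. Its
reproducing kernel is the Szeg\H o kernel $K$. By \cite{BS}, on the
diagonal
$$
 K=\phi\,u^{-N}+\psi\log u,\qquad\phi,\psi\in C^\infty(\overline\Omega),
$$
and we put $\psi_\theta=\psi|_M$. For $N=2$ we also put
$$
 S_\theta=\Delta_bR-2\Im\nabla^1\nabla^1A_{11},\qquad
 \Delta_b=-(\nabla^1\nabla_1+\nabla_1\nabla^1).
$$

\begin{theorem}\label{thm-main}
For every smoothly bounded strictly pseudoconvex domain
$\Omega\Subset\C^2$ and every contact form $\theta=e^{2\Up}\theta[u]$,
$\Up\in C^\infty(M)$, we have
$$
 32\pi^2\psi_\theta=Q^\CR_\theta=\tfrac43S_\theta.
$$
\end{theorem}

The proof occupies the rest of this section. We take $N=2$ and write
$\zeta=(z,w)$ for the coordinates of $\C^2$.

\subsection{A linear expression for $S_\theta$}
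We first put $S_\theta$ in a form parallel to \eqref{QP}. For a real
function $\Up$ on $M$ there is a unique real one-form $\beta$ with
\begin{equation}\label{beta}
 \beta(Z)=-3i\,Z\Up\quad\text{for }Z\in T^{1,0}M,
 \qquad\theta\wedge d\beta=0.
\end{equation}
Indeed, the first condition fixes $\beta$ modulo $\theta$, and adding
$f\theta$ to $\beta$ adds $f\,\theta\wedge d\theta$ to
$\theta\wedge d\beta$. In an admissible coframe
$\theta,\theta^1,\theta^{\bar1}$, the form $d\beta$ is a combination of
$\theta^1\wedge\theta$ and $\theta^{\bar1}\wedge\theta$. Let $I$ multiply
these by $i$ and $-i$ respectively. Both $I$ and the linear map
$\Up\mapsto\beta$ depend only on the CR structure. We define a linear
differential operator $L_u$ by
$$
 d\,I\,d\beta=(L_u\Up)\,\theta[u]\wedge d\theta[u].
$$
If $\Up=\Re G$ with $G$ holomorphic, then $\beta=3\,d\Im G$, so
$L_u\Re G=0$.

The following lemma is a form of the transformation law in \cite{H}.
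The computation follows Lee \cite{L2}, and \eqref{beta} is Rumin's lift
\cite{Ru}.

\begin{lemma}\label{lem-S}
If $\theta=e^{2\Up}\theta[u]$, then $S_\theta=e^{-4\Up}L_u\Up$.
\end{lemma}

{\em Proof.}
Choose $\theta^1$ locally with $d\theta=i\theta^1\wedge\theta^{\bar1}$.
The connection form $\omega$ is then imaginary, and the structure
equations \cite{L1} are
\begin{align*}
 d\theta^1&=\theta^1\wedge\omega
   +A_{\bar1\bar1}\,\theta\wedge\theta^{\bar1},\\
 d\omega&=R\,\theta^1\wedge\theta^{\bar1}
   +2i\Im\big(\nabla^1A_{11}\,\theta^1\wedge\theta\big).
\end{align*}
Hence the real form $\beta=R\theta-i\omega$ satisfies
$$
 d\beta=2\Re\big(W_1\,\theta^1\wedge\theta\big),\qquad
 W_1=\nabla_1R-i\nabla^1A_{11},
$$
and therefore
$$
 d\,I\,d\beta=-2\Re(\nabla^1W_1)\,\theta\wedge d\theta
 =S_\theta\,\theta\wedge d\theta.
$$
As $\theta\wedge d\theta=e^{4\Up}\theta[u]\wedge d\theta[u]$, it remains
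to check the first condition in \eqref{beta}.

At a given point of $M$, make a unitary change of coordinates so that
$u_z=0$. There $1=J[u]=-|u_w|^2u_{z\bar z}$ and
$\theta=ie^{2\Up}u_w\,dw$, while
$\theta^1\equiv e^\Up(-u_{z\bar z})^{1/2}dz$ modulo $\theta$, up to a
phase. So the ratio of $\theta\wedge\theta^1$ to $dz\wedge dw$ has
modulus $e^{3\Up}$ everywhere, and we may choose the phase of $\theta^1$
so that $\theta\wedge\theta^1=e^{3\Up}dz\wedge dw$ on $M$.
Differentiation gives $(\omega+3\,d\Up)\wedge\theta\wedge\theta^1=0$.
Thus $\omega(\overline Z)=-3\overline Z\Up$, and
$\beta(Z)=-i\omega(Z)=-3iZ\Up$.
\qed

\subsection{Normalization at a boundary point}
The three quantities in Theorem \ref{thm-main} are unchanged when
$(\Omega,\theta)$ is moved by a holomorphic automorphism of $\C^2$.
If $\theta$ is replaced by $e^{2\Re G}\theta$, with $G$ a holomorphic
polynomial, all three are multiplied by $e^{-4\Re G}$. For $Q^\CR$ and
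$S$ this follows from \eqref{QP} and Lemma \ref{lem-S}. For $\psi$ it
holds because $f\mapsto e^{-2G}f$ is an isometry from the old Hardy space
onto the new one. So, in proving the theorem at a given point, we may use
both operations freely.

Give $z$ weight $1$ and $w$ weight $2$. We write $O_j$ for a smooth
function whose Taylor series at $0$ has no term of weight less than $j$,
and we set
$$
 u_0=w+\bar w-|z|^2,\qquad v=\Im w,\qquad\lambda=\tfrac12|z|^2+iv.
$$

\begin{lemma}\label{lem-normal}
By the two operations above, any given point of $M$ can be moved to $0$
in such a way that, near $0$, $\Omega=\{u_0>q(z,\bar z,v)\}$ with
\begin{equation}\label{q}
 q=\Re(\kappa z^4\bar z^2)+O_7,
\end{equation}
and, in the coordinates $(z,v)$ of $M$,
\begin{equation}\label{Up}
 \Up=\Re(\kappa_1z^2\bar z+\kappa_2z^3\bar z)+c|z|^4+O_5.
\end{equation}
Here $\kappa,\kappa_1,\kappa_2\in\C$ and $c\in\R$.
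\end{lemma}

{\em Proof.}
We first obtain \eqref{q} in local coordinates, as in \cite{CM}. By strict
pseudoconvexity we may start with $q=O_3$. Since
$|z|^2=\lambda+\bar\lambda$, every real polynomial in $z,\bar z,v$ is the
real part of a linear combination of the monomials
$z^l\lambda^a\bar\lambda^b$. Suppose that $q=O_j$ with $j\ge3$.
Substitute $(z+f_1,w+f_2)$ for $(z,w)$, where $f_1,f_2$ are holomorphic
polynomials of weights $j-1$ and $j$. Modulo $O_{j+1}$, this subtracts
$2\Re(f_2-\bar zf_1)|_{w=\lambda}$ from $q$. Because
$$
 z^l\lambda^a\bar\lambda=\bar z\,z^{l+1}\lambda^a-z^l\lambda^{a+1},
$$
we can remove every monomial with $b\le1$. Passing to conjugates, we can
also remove those with $l+a\le1$. The only other monomial of weight at
most $6$ is $z^2\bar\lambda^2$, and it differs from
$z^4\bar z^2=z^2(\lambda+\bar\lambda)^2$ by removable ones. The steps
$j=3,\dots,6$ thus give \eqref{q}.

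Only the $6$-jet of the coordinate change matters here, and every
invertible jet is the jet of an automorphism of $\C^2$. We recall the
argument from \cite{AL}. By induction on the degree, it suffices to
realize $\zeta+V(\zeta)+O(|\zeta|^{d+1})$ for each vector field $V$
homogeneous of degree $d\ge2$. The automorphism
$(z,e^{Az^{d-1}}w+Bz^d)$ realizes $(Az^{d-1}w+Bz^d)\pa_w$. We may use any
linear coordinates in place of $(z,w)$, and composition adds the fields.
Powers of linear forms span the homogeneous polynomials, so the $A$-terms
produce any divergence. For the same reason the $B$-terms produce any
Hamiltonian field, that is, any field with divergence zero.

Finally, let $\Up$ be taken with respect to these new global coordinates.
On $M$ we have $w=\lambda+q/2$. Adding $\Re G$ to $\Up$, we can therefore
remove, modulo $O_5$, the monomials with $b=0$ or $l=a=0$. Those that
remain are $z\bar\lambda$, $z^2\bar\lambda$ and $\lambda\bar\lambda$.
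They differ from $z^2\bar z$, $z^3\bar z$ and $|z|^4/2$ by removable
ones.
\qed

\medskip

We keep this normalization from now on. Let
$dV=-i\,dz\wedge d\bar z\wedge dv$, which is positive for the boundary
orientation of $M$. If $q$ does not depend on $v$, then
$u'=u_0-q$ satisfies
$$
 J[u']=1+q_{z\bar z},\qquad
 \theta[u']\wedge d\theta[u']=(1+q_{z\bar z})\,dV.
$$
A term $O_7$ in $q$ changes these two coefficients only by $O_5$.
Likewise $J[u_0+O_6]=1+O_4$, so each substitution \eqref{recursion},
starting from $u'$, multiplies the defining function by $1+O_4$.
Since $\theta[u]=J[u']^{-1/3}\theta[u']$, we conclude that
\begin{equation}\label{mu}
 u=u_0+O_6,\qquad\theta\wedge d\theta=\mu\,dV,\qquad
 \mu=1+4\Up+\tfrac13q_{z\bar z}+O_5.
\end{equation}

\begin{proposition}\label{prop-QS}
We have $Q^\CR_\theta(0)=64c$ and $S_\theta(0)=48c$.
\end{proposition}

{\em Proof.}
Consider first the quadric $u_0=0$ and a real function $f=f(z,\bar z)$.
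In the coordinates $(Z_0,Z_1,Z_2)=(z_0,z_0z,z_0w)$ we have
$$
 \wt g[u_0]=|dZ_1|^2-2\Re\big(dZ_0\,d\overline Z_2\big).
$$
On functions independent of $Z_2$, the Laplacian is thus
$-4\pa_{Z_1}\pa_{\overline Z_1}$. Next, the solution of \eqref{beta} for
$f$ is
$$
 \beta=-3i(f_z\,dz-f_{\bar z}\,d\bar z)-6f_{z\bar z}\,\theta[u_0],
 \qquad d\beta=-6\,df_{z\bar z}\wedge\theta[u_0],
$$
because $d\theta[u_0]=i\,dz\wedge d\bar z$. Hence
\begin{equation}\label{flat}
 P_{u_0}f=16f_{zz\bar z\bar z},\qquad L_{u_0}f=12f_{zz\bar z\bar z}.
\end{equation}

We reduce the general case to this one by scaling. Extend $\Up$ off $M$
independently of $\Re w$, and put
$$
 u_\tau=\tau^{-2}u(\tau z,\tau^2w),\qquad
 \Up_\tau=\Up(\tau z,\tau^2w).
$$
Let $D$ stand for $P$ or $L$. The definitions show that
$\tau^4D_u\Up(0)=D_{u_\tau}\Up_\tau(0)$, and that the coefficients of
$D_u$ at $0$ are smooth functions of a finite jet of $u$. As $\tau\to0$,
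we have, with all derivatives near $0$,
$$
 u_\tau=u_0+O(\tau^4),\qquad
 \Up_\tau=\tau^3\Up^{(3)}+\tau^4\Up^{(4)}+O(\tau^5),
$$
where $\Up^{(j)}(z,\bar z)$ is the part of \eqref{Up} of degree $j$.
By \eqref{flat}, $D_{u_0}\Up^{(3)}=0$. Therefore
$D_u\Up(0)=D_{u_0}\Up^{(4)}(0)$. Since $\Up^{(4)}_{zz\bar z\bar z}=4c$
and $\Up(0)=0$, the result follows from \eqref{QP}, Lemma \ref{lem-S} and
\eqref{flat}.
\qed

\subsection{The norm of a Cauchy--Fantappi\`e kernel}
We shall use two classical results. The first is the
Cauchy--Fantappi\`e formula \cite[Chapter IV]{Ra}. Let $p\in\Omega$, and
let $s=s_1dz+s_2dw$ be a smooth form near $M$ such that
$\langle s,\zeta-p\rangle=s_1(z-p_1)+s_2(w-p_2)$ has no zero on $M$.
Then, for $f$ holomorphic near $\overline\Omega$,
\begin{equation}\label{CF}
 f(p)=\int_Mf\,\Theta,\qquad
 \Theta=-\frac1{4\pi^2}\,\frac{s\wedge ds}{\langle s,\zeta-p\rangle^2}.
\end{equation}
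Note that $\Theta$ is unchanged when $s$ is multiplied by a function
without zeros.

The second is the solvability of $\overline\pa$. Let $\Omega'$ be a
bounded pseudoconvex domain containing $\overline\Omega$. For each
bounded, smooth, $\overline\pa$-closed $(0,1)$-form $\sigma$ on
$\Omega'$, there is a smooth function $b$ on $\Omega'$ with
\begin{equation}\label{dbar}
 \overline\pa b=\sigma,\qquad
 \sup_{\overline\Omega}|b|\le C\sup_{\Omega'}|\sigma|,
\end{equation}
where $C$ does not depend on $\sigma$. This is the $L^2$ existence
theorem of \cite{Ho} followed by the interior estimate for
$\overline\pa$.

\begin{proposition}\label{prop-K}
Let $p_\ep=(0,\ep)$. As $\ep\to+0$,
$$
 K(p_\ep,p_\ep)=\frac1{16\pi^2\ep^2}+\frac{2c}{\pi^2}\log\ep+O(1).
$$
\end{proposition}

{\em Proof.}
All estimates below are uniform for small $\ep>0$. Put
$r=|\lambda|^{1/2}$. On $M$, a term $O_j$ is $O(r^j)$, and $r^{-j}$ is
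integrable near $0$ for $j<4$. Since $|\ep+\lambda|\ge r^2$, we have
\begin{equation}\label{small}
 q/(\ep+\lambda)=O(r^4).
\end{equation}
Fix a ball $B$ about $0$ so small that $|q|\le r^2$ on $B$, and a cut-off
function $\chi\in C_0^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near
$0$. Let $U=\{|z|<\delta,\ |v|<\delta\}$ be a coordinate neighborhood of
$0$ in $M$ near whose closure $\chi=1$.

We first construct a reproducing function. The form
$s^0=\bar z\,dz-dw$ satisfies
$$
 \Phi:=\langle s^0,\zeta-p_\ep\rangle=\ep+\bar\lambda-q/2,\qquad
 s^0\wedge ds^0=-(1-iq_v/2)\,dV
$$
on $M\cap B$. We apply \eqref{CF} at $p_\ep$ to
$$
 s=\chi\,\overline\Phi\,s^0+(1-\chi)\big(\bar z\,dz+(\bar w-\ep)\,dw\big).
$$
Here
$\langle s,\zeta-p_\ep\rangle=\chi|\Phi|^2+(1-\chi)|\zeta-p_\ep|^2$ is
positive on $M$ and bounded away from $0$ on $M\setminus U$. Define
$h_\ep\in C^\infty(M)$ by
$\Theta=\overline{h_\ep}\;\theta\wedge d\theta$. Then $h_\ep=O(1)$ on
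$M\setminus U$, and
\begin{equation}\label{h}
 4\pi^2h_\ep=\frac{1+iq_v/2}{\mu\,(\ep+\lambda-q/2)^2}\quad\text{on }U,
 \qquad q_v=O_5.
\end{equation}
By \eqref{CF} and density, $f(p_\ep)=(f,h_\ep)$ for all $f\in H^2$.
So the orthogonal projection of $h_\ep$ to $H^2$ is $K(\cdot,p_\ep)$, and
\begin{equation}\label{pyth}
 K(p_\ep,p_\ep)=\|h_\ep\|^2-\dist(h_\ep,H^2)^2.
\end{equation}

We next show that the distance is bounded. By \eqref{mu}, \eqref{small}
and \eqref{h}, both $4\pi^2h_\ep$ and $(\ep+w)^{-2}$ are of the form
$(\ep+\lambda)^{-2}(1+O(r^3))$ on $U$. Their difference is $O(r^{-1})$,
which is square integrable. Hence
$$
 \big\|4\pi^2h_\ep-\chi\,(\ep+w)^{-2}\big\|=O(1).
$$
At points of $\overline\Omega\cap B$ where $w$ is real, we have
$2w\ge|z|^2+q\ge|z|^2/2$. So the set $\{w\in(-\infty,0]\}$ meets
$\overline\Omega\cap B$ only at $0$. Its intersection with the support of
$d\chi$ is then a compact set disjoint from $\overline\Omega$, and hence
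from the closure of a slightly larger strictly pseudoconvex domain
$\Omega'$. The forms $(\ep+w)^{-2}\,\overline\pa\chi$ are smooth,
$\overline\pa$-closed and uniformly bounded on $\Omega'$. If $b_\ep$ are
the corresponding solutions in \eqref{dbar}, then
$\chi\,(\ep+w)^{-2}-b_\ep$ is holomorphic near $\overline\Omega$ and
$\|b_\ep\|=O(1)$. This proves $\dist(h_\ep,H^2)=O(1)$.

It remains to compute the norm. By \eqref{mu}, \eqref{small} and
\eqref{h}, we have on $U$
$$
 16\pi^4|h_\ep|^2\mu=\frac1{|\ep+\lambda|^4}
 \Big(1-4\Up-\frac13q_{z\bar z}+2\Re\frac q{\ep+\lambda}+O(r^5)\Big).
$$
The error term, and the remainders in \eqref{q} and \eqref{Up},
contribute $O(r^{-3})$, which is integrable. Since $\lambda$ does not
depend on $\arg z$, integration in $\arg z$ annihilates all the other
terms in the parentheses except $1-4c|z|^4$. Put $\xi=|z|^2/2$, so that
$dV=2\,d\xi\,d(\arg z)\,dv$ as a measure. Extending the $v$-integral to
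$\R$ costs only $O(1)$, and we obtain
\begin{align*}
 \|h_\ep\|^2
 &=\frac1{4\pi^3}\int_0^{\delta^2/2}\!\!\int_\R
   \frac{1-16c\,\xi^2}{\big((\ep+\xi)^2+v^2\big)^2}\,dv\,d\xi+O(1)\\
 &=\frac1{8\pi^2}\int_0^{\delta^2/2}
   \frac{1-16c\,\xi^2}{(\ep+\xi)^3}\,d\xi+O(1)\\
 &=\frac1{16\pi^2\ep^2}+\frac{2c}{\pi^2}\log\ep+O(1).
\end{align*}
With \eqref{pyth}, this proves the proposition.
\qed

\medskip

{\em Proof of Theorem \ref{thm-main}.}
Normalize at an arbitrary point of $M$ by Lemma \ref{lem-normal}.
The line $p_\ep$ is transversal to $M$, so $\psi_\theta(0)$ is the
coefficient of $\log\ep$ in $K(p_\ep,p_\ep)$. By Propositions
\ref{prop-QS} and \ref{prop-K}, each of $32\pi^2\psi_\theta(0)$,
$Q^\CR_\theta(0)$ and $\frac43S_\theta(0)$ equals $64c$.
\qed

\medskip

{\em Remark.}
The hypothesis $N=2$ is what makes the last term of \eqref{pyth}
harmless. The logarithm occurs at weight $4$ relative to the leading
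term. After the normalization, $h_\ep$ departs from a holomorphic
function only at relative weight $3$, and \eqref{pyth} squares this
error. For $N\ge3$ the logarithm occurs at weight $2N$, while the
Chern--Moser curvature enters at weight $2$, so the argument does not
apply.

\end{document}
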